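# Second symmetric products of arc-like and circle-like continua in 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henderson and Rogers proved in 1971 that the hyperspace of subcontinua of an arc-like or circle-like plane continuum embeds in $\mathbf R^3$. We settle the corresponding problem for the second symmetric product $F_2(X)$. If $X$ is arc-like or circle-like, then $F_2(X)$ embeds in $\mathbf R^3$ exactly when $X$ embeds in the plane. This includes the pseudo-arc and the pseudo-circle.

We also find an obstruction that applies to every continuum: if $F_2(X)$ embeds in $\mathbf R^3$, then the first Čech cohomology group of $X$ is free of rank at most two. The case of a common boundary of three lakes remains open.

## 1. Introduction.

A *continuum* is a nonempty compact connected metric space. The *second symmetric product* $F_2(X)$, introduced by Borsuk and Ulam [6], is the space of subsets of $X$ with one or two points, under the Hausdorff metric. Equivalently, it is the quotient of $X\times X$ by the exchange of coordinates. For an arc it is a disk, and for a circle it is a Möbius band. We ask when it embeds in $\mathbf R^3$.

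**Characterization Theorem 1.1.** *For an arc-like or circle-like continuum $X$, the following conditions are equivalent.*

(1) *$F_2(X)$ embeds in $\mathbf R^3$.*

(2) *$X$ embeds in $\mathbf R^2$.*

(3) *The Čech cohomology group $H^1(X;\mathbf Z)$ is trivial or infinite cyclic.*

[A continuum is *arc-like*, or *circle-like*, if it is an inverse limit of arcs, or of circles. The agreement with the definitions by chains and by $\epsilon$-maps is proved in [13].]

The equivalence of (2) and (3) is classical [4], [5], [14]. The new assertion concerns (1). Every arc-like continuum satisfies (3), as do the Warsaw circle and the pseudo-circle. The dyadic solenoid does not.

Castañeda [8] answered the embedding question for locally connected continua: $F_2(X)$ embeds in $\mathbf R^3$ exactly when $X$ embeds in a figure eight. Illanes [12] surveys the known models of symmetric products and the problems about them. We know of no earlier answer for arc-like or circle-like continua in general, or for the pseudo-arc or the pseudo-circle.

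The closest results concern other constructions. Bennett [2] embedded the product of two arc-like continua in $\mathbf R^3$. Henderson [10] embedded the hyperspace of subcontinua of an arc-like continuum in $\mathbf R^3$, and Rogers [15] did the same for circle-like plane continua. Obstructions in $\mathbf R^3$ arising from nonplanar circle-like continua were found by Bennett and Transue [3] and by Ball and Sher [1].

The necessity of (3) is a special case of a theorem with no hypothesis on the continuum.

**Theorem 1.2.** *If $X$ is a continuum and $F_2(X)$ embeds in $\mathbf R^3$, then $H^1(X;\mathbf Z)$ is free abelian of rank at most $2$.*

The arc, the circle and the figure eight show that all three ranks occur.

**Corollary 1.3.** *The second symmetric product of every homogeneous plane continuum embeds in $\mathbf R^3$.*

**Corollary 1.4.** *If a plane continuum $X$ has four or more complementary domains, then $F_2(X)$ does not embed in $\mathbf R^3$.*

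**Question 1.5.** Is there a continuum $X\subset\mathbf R^2$ that is the common boundary of three domains and for which $F_2(X)$ embeds in $\mathbf R^3$?

Section 2 assembles the tools. Sections 3 and 4 prove the two halves of Theorem 1.1, and Section 5 proves the corollaries.

## 2. Basic ideas and tools.

Write $\mathbf T=\mathbf R/\mathbf Z$. Cohomology is Čech cohomology, with integer coefficients unless others are shown.

The first tool is the **cohomology of compacta**. The following facts are standard; see [7] and [16]. All spaces in them are compact metric.

(a) $H^1(K)$ is the group of homotopy classes of maps $K\to\mathbf T$. It is torsion free, and $H^*(K;\mathbf Q)=H^*(K)\otimes\mathbf Q$.

(b) (Alexander duality.) For a nonempty proper closed subset $K$ of $\mathbf S^n$, there is an isomorphism $\tilde H^k(K)\cong\tilde H_{n-k-1}(\mathbf S^n\setminus K)$, natural under inclusions. In particular, $H^{n-1}(K)$ is free for $n\ge2$.

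(c) If $K=A\cup B$ with $A$ and $B$ closed, then $H^*(K,B)\cong H^*(A,A\cap B)$. The cup product of a class that vanishes on $A$ with a class that vanishes on $B$ is zero.

(d) The Künneth formula holds over $\mathbf Q$. The quotient map $\nu:X\times X\to F_2(X)$ identifies $H^*(F_2(X);\mathbf Q)$ with the subring of $H^*(X\times X;\mathbf Q)$ fixed by the exchange of coordinates.

The second tool is a **normal form for the inverse sequence**.

**Theorem 2.1.** *Let $X$ be arc-like or circle-like. Then $H^1(X)$ is a subgroup of $\mathbf Q$. If it is trivial or cyclic, then $X$ embeds in an inverse limit of circles whose bonding maps all have degree one.*

**Proof.** Suppose first that $X$ is an inverse limit of compact intervals. Then $H^1(X)=0$. Identify each interval with a subinterval of $[0,1/2]\subset\mathbf T$, and extend each bonding map to a map $\mathbf T\to\mathbf T$ of degree one.

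Now let $X$ be an inverse limit of circles, with bonding maps of degrees $d_1,d_2,\ldots$. Then $H^1(X)$ is the direct limit of copies of $\mathbf Z$ under multiplication by these degrees.

If infinitely many $d_n$ vanish, we may compose bonding maps so that all vanish. Each bonding map then lifts to $\mathbf R$, and so factors through a compact interval. This returns us to the first case.

Otherwise $H^1(X)$ is a nonzero subgroup of $\mathbf Q$, and it is cyclic only if $|d_n|=1$ for all large $n$. Discard finitely many terms, and orient the remaining circles successively so that every degree is $+1$. ∎

The third tool is **embedding by successive approximation**, a familiar method for inverse limits; compare McCord [14]. Let $M$ be a compact subset of a complete metric space $N$. Call a map $g:M\to M$ *admissible in $N$* if, for every $\epsilon>0$, there are an open neighborhood $U$ of $M$ and a continuous injection $H:U\to N$ such that $H|M$ is within $\epsilon$ of $g$.

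**Theorem 2.2.** (i) *A composite of admissible maps is admissible.*

(ii) *Let $Z$ be a compact metric space. Suppose that maps $\pi_n:Z\to M$ satisfy $\pi_n=g_n\pi_{n+1}$, where each $g_n$ is admissible, and that the largest diameter of a fiber of $\pi_n$ tends to $0$. Then $Z$ embeds in $N$.*

**Proof.** Let $H:U\to N$ be a continuous injection of a neighborhood of $M$, and let $g'$ be admissible. If $H'$ approximates $g'$ closely enough, then $H'(M)\subset U$. The injection $HH'$ is then defined on a neighborhood of $M$. Since $M$ is compact, we can make $HH'|M$ as close to $Hg'$ as we please. This proves (i).

For (ii), consider all maps $H\pi_n:Z\to N$ with $H$ as above. Their closure $\mathcal S$ in the uniform metric is a nonempty complete space. Fix $\epsilon>0$. The maps whose fibers all have diameter less than $\epsilon$ form an open subset of $\mathcal S$.

This subset is also dense. Given $H\pi_n$, choose $m>n$ so that the fibers of $\pi_m$ have diameter less than $\epsilon$. Apply the first paragraph to $g'=g_n\cdots g_{m-1}$. We obtain maps $HH'\pi_m$ arbitrarily close to $H\pi_n$ and having the same fibers as $\pi_m$.

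By Baire's theorem, $\mathcal S$ contains an injective map. ∎

We shall produce admissible maps from **shears**, which store in an extra coordinate the information that a map destroys. This is the idea underlying the embeddings in [2] and [10]. Its simplest use recovers the classical part of Theorem 1.1.

**Theorem 2.3.** *Conditions (2) and (3) of Theorem 1.1 are equivalent.*

**Proof.** If $X$ is planar, then $H^1(X)$ is free by (b). A free subgroup of $\mathbf Q$ is trivial or cyclic.

Conversely, a map $f:\mathbf T\to\mathbf T$ of degree one has the form $f(p)=p+u(p)$, with $u$ real valued. For $\eta>0$, the formula
$$(p,w)\mapsto\bigl(p+w+u(p),\ \eta\,(w+u(p))\bigr)$$
defines a homeomorphism of $\mathbf T\times\mathbf R$, being the composite of two shears and a dilation. On $\mathbf T\times\{0\}$ it tends to $f$ as $\eta\to0$. Thus $f$ is admissible in the open annulus, and Theorems 2.1 and 2.2 apply. ∎

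The last tool is a **model of the Möbius band in an open solid torus**. Use coordinates $(p,q,w)$ on $\mathbf R^3$, and define the isometry
$$G(p,q,w)=(q,\ p+1,\ -w).$$
In the coordinates $\sigma=p+q$ and $d=q-p-\tfrac12$, it becomes
$$G(\sigma,d,w)=(\sigma+1,\ -d,\ -w).$$
From now on $N=\mathbf R^3/\langle G\rangle$, with its complete flat metric. The map
$$(\sigma,d,w)\mapsto\bigl(e^{2\pi i\sigma},\ e^{\pi i\sigma}(d+iw)\bigr)$$
induces a homeomorphism $N\to\mathbf S^1\times\mathbf C$. Hence $N$ embeds in $\mathbf R^3$.

The strip $\Sigma=\{(p,q,0):p\le q\le p+1\}$ is invariant under $G$. Two of its points give the same set $\{p,q\}$ modulo $\mathbf Z$ exactly when they lie in the same $G$-orbit. We therefore identify $F_2(\mathbf T)$ with
$$M=\Sigma/\langle G\rangle\subset N.$$

## 3. The necessity of condition (3): proof of Theorem 1.2.

We need two restrictions on compacta in the 3-sphere. One bounds the rank of $H^1$, and the other gives finite generation.

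**Rank Lemma 3.1.** *Let $K\subset\mathbf R^3$ be a nonempty compact set. If the cup product $\Lambda^2H^1(K;\mathbf Q)\to H^2(K;\mathbf Q)$ is injective, then $\dim H^1(K;\mathbf Q)\le2$.*

**Proof.** Use rational coefficients, and let $U_1,U_2,\ldots$ be the components of $\mathbf S^3\setminus K$. By duality,
$$H^1(K)\cong\bigoplus_i H_1(U_i).$$
By naturality, the classes in the $i$th summand extend over $\mathbf S^3\setminus U_i$.

Suppose that the dimension is at least $3$. We can then choose independent classes $a,b,c$, each in a single summand. Let $U$ be the union of the corresponding components; there are at most three of them. All three classes extend over $\mathbf S^3\setminus U$. Hence $ab$, $bc$ and $ca$ lie in the image of
$$H^2(\mathbf S^3\setminus U)\cong\tilde H_0(U),$$
which has dimension at most $2$. These three products are therefore dependent, contrary to hypothesis. ∎

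**Finite Generation Lemma 3.2.** *Let $K\subset\mathbf R^3$ be compact, and suppose that $H^1(K)$ has finite rank. Let $K_0$ and $K_1$ be disjoint closed subsets of $K$ such that both restrictions $H^1(K)\to H^1(K_i)$ are injective. Then $H^1(K)$ is finitely generated.*

**Proof.** Choose disjoint compact polyhedra $P_0\supset K_0$ and $P_1\supset K_1$ in $\mathbf R^3$, and put $P=P_0\cup P_1$. Define
$$j:H^1(K)\to H^1(K\cap P)=H^1(K\cap P_0)\oplus H^1(K\cap P_1)$$
by $j(g)=(g|K\cap P_0,\ 0)$. Follow $j$ by the coboundary
$$\delta:H^1(K\cap P)\to H^2(K,K\cap P)\cong H^2(K\cup P,P).$$

The composite $\delta j$ is injective. Indeed, if $\delta j(g)=0$, then $j(g)$ is the restriction of some $g'\in H^1(K)$. This class vanishes on $K_1$, so $g'=0$. Hence $g$ vanishes on $K_0$, so $g=0$.

Now consider the exact sequence
$$H^1(P)\to H^2(K\cup P,P)\to H^2(K\cup P).$$
Its first group is finitely generated, and its last is free by (b). Thus $H^1(K)$ has a finitely generated subgroup whose quotient embeds in a free abelian group. That quotient has finite rank, so it too is finitely generated. ∎

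**Proof of Theorem 1.2.** Regard $K=F_2(X)$ as a subset of $\mathbf R^3$. Since $X$ is connected, (d) gives an isomorphism
$$H^1(X;\mathbf Q)\to H^1(K;\mathbf Q),\qquad a\mapsto\bar a,\qquad \nu^*\bar a=a\times1+1\times a.$$

**Claim 1.** *$H^1(X;\mathbf Q)$ has dimension at most $2$.*

The component of $\nu^*(\bar a\,\bar b)$ in $H^1(X;\mathbf Q)\otimes H^1(X;\mathbf Q)$ is $a\otimes b-b\otimes a$. So the cup product is injective on $\Lambda^2H^1(K;\mathbf Q)$, and Lemma 3.1 applies.

**Claim 2.** *There are disjoint closed sets $K_0,K_1\subset K$ on each of which the restriction of $H^1(K)$ is injective.*

By (a), it suffices to check injectivity over $\mathbf Q$. Let $K_0$ be the set of singletons. It is a copy of $X$, and $\bar a$ restricts on it to $2a$.

For $t>0$, put
$$A_t=\{(x,y):\operatorname{dist}(x,y)\ge t\},\qquad B_t=\{(x,y):\operatorname{dist}(x,y)\le t\}.$$
Let $a\ne0$. We show that $\bar a$ is nonzero on $\nu(A_t)$ for all small $t$.

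After scaling, we may assume that $a$ is represented by a map $\phi:X\to\mathbf T$. For small $t$, the map $(x,y)\mapsto\phi(x)-\phi(y)$ omits the value $1/2$ on $B_t$. Hence $a\times1-1\times a$ vanishes on $B_t$. If $\bar a$ vanished on $\nu(A_t)$, then $a\times1+1\times a$ would vanish on $A_t$. By (c), the product of these two classes would be zero. However,
$$(a\times1+1\times a)(a\times1-1\times a)=-2\,a\times a\ne0 .$$

The kernels of the restrictions $H^1(K;\mathbf Q)\to H^1(\nu(A_t);\mathbf Q)$ decrease as $t$ decreases, and we have shown that their intersection is zero. By Claim 1 they are finite-dimensional, so one of them is zero. Let $K_1$ be the corresponding set $\nu(A_t)$. This proves Claim 2.

Lemma 3.2 now shows that $H^1(K)$ is finitely generated. Send a map $\phi:X\to\mathbf T$ to the map $\{x,y\}\mapsto\phi(x)+\phi(y)$ on $K$. This defines a homomorphism $H^1(X)\to H^1(K)$. Followed by restriction to $K_0$, it is multiplication by $2$, so it is injective. Thus $H^1(X)$ is finitely generated and torsion free, and it has rank at most $2$. ∎

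A free subgroup of $\mathbf Q$ is trivial or cyclic. Hence Theorems 1.2 and 2.1 show that (1) implies (3) in Theorem 1.1.

## 4. The sufficiency of condition (3) in Characterization Theorem 1.1.

A map $f:\mathbf T\to\mathbf T$ induces the map $F_2(f):M\to M$ given by $\{x,y\}\mapsto\{f(x),f(y)\}$. The work lies in the following statement.

**Theorem 4.1.** *If $f$ has degree one, then $F_2(f)$ is admissible in $N$.*

Here is the plan. In a product one can use shears to apply $f$ first to one coordinate and then to the other. On the Möbius band this is not possible, because $G$ exchanges the coordinates. We therefore pass to the universal cover and cut the lift of $f$ into an infinite sequence of moves, which proceed along the line from left to right. We apply these moves alternately to $q$ and to $p$. Conjugation by $G$ then advances the sequence by one place, so the infinite product commutes with $G$. A final shear folds the result back onto the strip $\Sigma$.

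**Step 1. Normalizing the map.** The translations $(p,q,w)\mapsto(p+c,q+c,w)$ commute with $G$. Hence rotations of $\mathbf T$ induce admissible maps. By Theorem 2.2(i), we may compose $f$ with rotations on both sides.

Use the letter $f$ also for a lift to $\mathbf R$, so that $f(p+1)=f(p)+1$. The periodic function $f(p)-p$ attains its maximum $c$ at some point $a$. Replace $f(p)$ by $f(p+a)-a-c$. We then have
$$f(p)\le p\quad(p\in\mathbf R),\qquad f(n)=n\quad(n\in\mathbf Z).$$

**Step 2. Cutting the map into moves.** For $n\in\mathbf Z$, let $z_n:\mathbf R\to\mathbf R$ agree with $f$ on $[n,n+1]$ and with the identity elsewhere. It is continuous, and $z_n(p)=z_0(p-n)+n$. We claim:

**(i)** *If $m\le n$ and $m\le p\le n+1$, then $z_n\circ z_{n-1}\circ\cdots\circ z_m(p)=f(p)$.*

Choose $k$ with $m\le k\le n$ and $p\in[k,k+1]$. The maps $z_j$ with $j<k$ fix $p$. The map $z_k$ sends $p$ to $f(p)$, which is at most $k+1$. The maps $z_j$ with $j>k$ fix every point that is at most $k+1$. This proves (i).

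**Step 3. Realizing one move in the plane.** Put $u(p)=z_0(p)-p$. This function vanishes off $[0,1]$, and $-L\le u\le0$ for some $L\ge0$. Choose a smooth function $\beta:\mathbf R\to[0,1]$ that equals $1$ on $[-L,1]$ and vanishes off $J=[-L-1,\,2]$. Define three maps of the $(p,w)$-plane:

- $A(p,w)=(p,\ w+u(p))$;
- $B$ is the time-one map of the flow $\dot p=w\beta(p)$, $\dot w=0$;
- $C_\eta(p,w)=\bigl(p,\ (1-\beta(p)+\eta\beta(p))\,w\bigr)$, for $0\le\eta\le1$.

Let $\theta_\eta=C_\eta BA$. It is jointly continuous in $(\eta,p,w)$, it is a homeomorphism when $\eta>0$, and it fixes every point with $p\notin J$. Moreover:

**(ii)** *$\theta_0(p,0)=(z_0(p),0)$ for every $p$.*

If $p\notin[0,1]$, then all three maps fix $(p,0)$. If $p\in[0,1]$, then $A$ sends $(p,0)$ to $(p,u(p))$. The interval $[p+u(p),p]$ lies in $[-L,1]$, where $\beta=1$. So $B$ sends this point to $(z_0(p),u(p))$, and $C_0$ sends that to $(z_0(p),0)$. This proves (ii).

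**Step 4. Alternating the moves in 3-space.** Let $S^\eta:\mathbf R^3\to\mathbf R^3$ apply $\theta_\eta$ to $(p,w)$ and leave $q$ unchanged. Put
$$S^\eta_k=G^kS^\eta G^{-k}\qquad(k\in\mathbf Z).$$
We have $G^2(p,q,w)=(p+1,q+1,w)$ and $G^{-1}(p,q,w)=(q-1,p,-w)$. These formulas and (ii) give the following two facts.

**(iii)** *For every $\eta$, the map $S^\eta_{2n}$ fixes all points with $p\notin J+n$, and $S^\eta_{2n-1}$ fixes all points with $q\notin J+n$.*

**(iv)** *$S^0_{2n}(p,q,0)=(z_n(p),q,0)$ and $S^0_{2n-1}(p,q,0)=(p,z_n(q),0)$.*

By (iii), any given bounded set is fixed pointwise by $S^\eta_k$, for all $\eta$, once $|k|$ is large.

**Step 5. Forming the infinite product.** For $n\ge1$, write
$$\Pi^\eta_n=S^\eta_n\circ S^\eta_{n-1}\circ\cdots\circ S^\eta_{-n}.$$
Let $x\in\mathbf R^3$. The maps $S^\eta_k$ fix $x$ for all sufficiently negative $k$. Hence the point
$$x_k=S^\eta_k\circ S^\eta_{k-1}\circ\cdots\circ S^\eta_m(x)$$
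does not depend on $m$, once $m$ is sufficiently negative. Say that $x$ *settles* if $x_k$ is constant for all large $k$, and denote this final value by $\Pi^\eta(x)$.

**(v)** *The set of points that settle is $G$-invariant, and $\Pi^\eta G=G\Pi^\eta$ on it. If $\eta>0$, then $\Pi^\eta$ is injective on it.*

The first assertion follows from $GS^\eta_k=S^\eta_{k+1}G$. For the second, take any two points that settle. On both of them $\Pi^\eta$ agrees with $\Pi^\eta_n$ for all large $n$, and $\Pi^\eta_n$ is a homeomorphism.

**(vi)** *There are a $G$-invariant open set $\tilde V\supset\Sigma$ and a number $\eta_0>0$ with the following properties. For $0\le\eta\le\eta_0$, every point of $\tilde V$ settles. The map $(\eta,x)\mapsto\Pi^\eta(x)$ is continuous on $[0,\eta_0]\times\tilde V$. On $\Sigma$,*
$$\Pi^0(p,q,0)=(f(p),f(q),0).$$

**Proof of (vi).** Let $\Sigma_0$ be the compact part of $\Sigma$ on which $0\le p+q\le1$. Its $G$-translates cover $\Sigma$. Choose a bounded open set $W$ that contains both $\Sigma_0$ and its image under $(p,q,0)\mapsto(f(p),f(q),0)$.

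By (i), (iii) and (iv), we can fix $n$ so large that both of the following hold:

- every $S^\eta_k$ with $|k|>n$ fixes $W$ pointwise;
- $\Pi^0_n(p,q,0)=(f(p),f(q),0)$ on $\Sigma_0$.

Since $\Sigma_0$ is compact, there are an open set $V$ with $\Sigma_0\subset V\subset W$ and a number $\eta_0>0$ such that $\Pi^\eta_n(V)\subset W$ for $0\le\eta\le\eta_0$.

The moves with $k<-n$ fix $V$ pointwise, and the moves with $k>n$ fix $\Pi^\eta_n(V)$ pointwise. Thus every point of $V$ settles, and $\Pi^\eta=\Pi^\eta_n$ on $V$.

Put $\tilde V=\bigcup_jG^j(V)$. By (v), the map $\Pi^\eta$ equals $G^j\Pi^\eta_nG^{-j}$ on the open set $G^j(V)$. This gives continuity. The formula for $\Pi^0$ extends from $\Sigma_0$ to $\Sigma$, because $(p,q,0)\mapsto(f(p),f(q),0)$ commutes with $G$. This proves (vi).

**Step 6. Folding back onto the strip.** The point $(f(p),f(q),0)$ need not lie in $\Sigma$. Put
$$\tau(d)=\frac1\pi\arcsin(\sin\pi d).$$
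This odd function folds $\mathbf R$ onto $[-\frac12,\frac12]$ by repeated reflection in $\pm\frac12$. In the coordinates $(\sigma,d,w)$, define
$$R_\eta(\sigma,d,w)=(\sigma,\ \tau(d)+w,\ \eta d).$$
This map is jointly continuous in all its variables, and it is a homeomorphism for $\eta>0$. It commutes with $G$, since $\tau$ is odd.

On the plane $w=0$, the reflections in $d=-\frac12$ and $d=\frac12$ are
$$(p,q)\mapsto(q,p)\qquad\text{and}\qquad(p,q)\mapsto(q-1,p+1).$$
Neither changes the set $\{p,q\}$ modulo $\mathbf Z$. Hence $R_0$ carries any point $(p,q,0)$ to a point of $\Sigma$ that represents the same element of $F_2(\mathbf T)$.

**Step 7. Completion of the proof of Theorem 4.1.** For $0\le\eta\le\eta_0$, the map $R_\eta\Pi^\eta:\tilde V\to\mathbf R^3$ commutes with $G$. It therefore induces a map
$$H_\eta:\tilde V/\langle G\rangle\to N,$$
defined on an open neighborhood of $M$ and jointly continuous in $\eta$ and the point.

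For $\eta>0$, the map $H_\eta$ is injective. Indeed, if $R_\eta\Pi^\eta(x)=G^jR_\eta\Pi^\eta(y)$, then $R_\eta\Pi^\eta(x)=R_\eta\Pi^\eta(G^jy)$, and so $x=G^jy$ by (v).

By (vi) and Step 6, $H_0|M=F_2(f)$. Since $M$ is compact, $H_\eta|M$ tends uniformly to $F_2(f)$ as $\eta\to0$. Thus $F_2(f)$ is admissible. ∎

**Completion of the proof of Theorem 1.1.** Assume (3). By Theorem 2.1, there are maps $\pi_n:X\to\mathbf T$ whose fiber diameters tend uniformly to $0$ and which satisfy $\pi_n=f_n\pi_{n+1}$, where each $f_n$ has degree one. The induced maps $F_2(\pi_n):F_2(X)\to M$ satisfy
$$F_2(\pi_n)=F_2(f_n)\,F_2(\pi_{n+1}).$$
If two sets have the same image under $\pi_n$, then their Hausdorff distance is at most the largest diameter of a fiber of $\pi_n$. So the fiber diameters of $F_2(\pi_n)$ also tend uniformly to $0$.

By Theorems 4.1 and 2.2(ii), $F_2(X)$ embeds in $N$, and hence in $\mathbf R^3$. Thus (3) implies (1). Section 3 gives the converse, and Theorem 2.3 shows that (2) and (3) are equivalent. ∎

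## 5. Proofs of the corollaries.

**Proof of Corollary 1.3.** Hoehn and Oversteegen [11] proved that every nondegenerate homogeneous plane continuum is a circle, a pseudo-arc, or a circle of pseudo-arcs. Each of these is arc-like or circle-like; for the last, see [9]. Theorem 1.1 applies. ∎

**Proof of Corollary 1.4.** By Alexander duality in $\mathbf S^2$, the group $H^1(X)$ has rank at least $3$. Theorem 1.2 applies. ∎

For a common boundary of exactly three domains, $H^1(X)$ is free of rank $2$. Theorem 1.2 allows this, while the construction of Section 4 is confined to inverse limits of circles. Our methods therefore leave Question 1.5 undecided.
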